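\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theoa}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
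\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the constant term approximation\\ on a real spherical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delorme, Kr\"otz and Souaifi showed that a tempered eigenfunction on a unimodular real
spherical space is approximated at infinity by its constant terms, with an exponentially
small error that is uniform in the infinitesimal character. We derive their theorem from
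one scalar differential equation in one direction. The spectral gap behind the uniformity
is proved directly, without discrete series. The argument also shows that taking constant
terms does not raise the order of polynomial growth.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A homogeneous space $Z=G/H$ of a real reductive group is \emph{real spherical} if a minimal
parabolic subgroup $P$ has an open orbit on it. Near infinity such a space resembles finitely
many simpler spaces $Z_I$. The constant term carries tempered eigenfunctions from $Z$ to $Z_I$,
and in this way it reduces harmonic analysis on $Z$ to analysis on the $Z_I$.

For the group itself the theory is due to Harish-Chandra \cite{hc1,hc2}, and for symmetric
spaces to Carmona \cite{carmona}. Sakellaridis and Venkatesh \cite{sv} developed a $p$-adic
counterpart. The theorem for all unimodular real spherical spaces is due to Delorme, Kr\"otz
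and Souaifi \cite{dks}, with an appendix by Beuzart-Plessis. The later work on the Plancherel
formula \cite{dkks,delorme,kuit-sayag} relies on it, and we know of no other proof in this
generality. The purpose of this paper is to give a simpler one.

We now state the theorem; the definitions are in Sections \ref{sec-not} and \ref{sec-geom}.
Let $Z=G/H$ be an algebraic real spherical space with an invariant measure. Its spherical roots
$S$ cut out a cone $A_Z^-$ in a vector group $A_Z$, and $Z=\Omega A_Z^-\cW\cdot z_0$, where
$\Omega\subset G$ is compact and $\cW$ represents the open $P$-orbits. Each $I\subset S$ gives
a relatively open face $\fa_I^{--}$ of $\log A_Z^-$, a boundary degeneration $Z_I=G/H_I$ and a
matching $\mathbf m:\cW_I\to\cW$ of open orbits. We normalize $\cW_I$ as in \cite{dks}. For an
ideal $\cJ$ in the center $\cZ(\fg)$ of $\cU(\fg)$, let $\cA_{temp,N}(Z:\cJ)$ be the space of
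smooth functions killed by $\cJ$ whose left derivatives are all
$O(a^{\rho_Q}(1+\|\log a\|)^N)$ on $\Omega a\cW\cdot z_0$, for $a\in A_Z^-$. Functions on $Z$
and $Z_I$ are regarded as functions on $G$. A \emph{unitary exponential polynomial} is a finite
linear combination of functions $t^ke^{i\nu t}$ with $\nu\in\RR$.

\begin{theoa}\label{main}
Let $I\subset S$, let $N\in\NN$ and let $\cJ\subset\cZ(\fg)$ be an ideal of finite codimension.
There is a continuous $G$-equivariant linear map
\[
\cA_{temp,N}(Z:\cJ)\to\cA_{temp,N}(Z_I:\cJ),\qquad f\mapsto f_I,
\]
which is characterized by the following two properties, for $g\in G$ and $Y\in\fa_I^{--}$.
\begin{enumerate}
\item[(i)] $e^{-t\rho_Q(Y)}\bigl(f(g\exp tY)-f_I(g\exp tY)\bigr)\to0$ as $t\to+\infty$.
\item[(ii)] $t\mapsto e^{-t\rho_Q(Y)}f_I(g\exp tY)$ is a unitary exponential polynomial on $\RR$.
\end{enumerate}
It satisfies the following estimates.
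\begin{enumerate}
\item[(iii)] Let $w_I\in\cW_I$ and $w=\mathbf m(w_I)$, and let $\cC_I\subset\fa_I^{--}$ and
$\Omega\subset G$ be compact. There are $\varepsilon>0$ and a continuous seminorm $q$ on
$C^\infty_{temp,N}(Z)$ such that
\[
(a\exp tY)^{-\rho_Q}\bigl|f(ga\exp(tY)w)-f_I(ga\exp(tY)w_I)\bigr|
\le e^{-\varepsilon t}(1+\|\log a\|)^Nq(f)
\]
for all $f\in\cA_{temp,N}(Z:\cJ)$, $g\in\Omega$, $a\in A_Z^-$, $Y\in\cC_I$ and $t\ge0$.
\item[(iv)] One choice of $\varepsilon$ and $q$ serves for all $\cJ$ of codimension one. The
continuity estimates for $f\mapsto f_I$ are also uniform in these $\cJ$.
\end{enumerate}
\end{theoa}

This is \cite[Theorems 1 and 7.10]{dks}, with one improvement: the target there is the larger
space $\cA_{temp,N+N_\cJ}(Z_I:\cJ)$ for some integer $N_\cJ$.

The proof goes as follows. Fix a single $X\in\fa_I^{--}$. If $f$ has infinitesimal character
$\Lambda$, then $e^{-t\rho_Q(X)}f(g\exp tX)$ is killed, up to an exponentially small error, by
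\[
\prod_{s\in W}\Bigl(\frac d{dt}-s\Lambda(X)\Bigr),
\]
where $W$ is the Weyl group of $\fg_\CC$. A calculus lemma produces a unitary exponential
polynomial close to this function, and $f_I(g)$ is its value at $t=0$. The constant in that
lemma depends only on the order of the equation and on a gap in the real parts of its roots.
So (iv) follows once we know that $\re\Lambda$ lies in a fixed rational lattice. We deduce this
from an inequality for principal series that map to tempered functions.

In \cite{dks} the equation is a first order system built from the algebras of invariant
differential operators on $Z$ and $Z_I$. The open orbits are compared by means of toroidal
compactifications and finite dimensional representations. Uniformity requires a stratification
of the parameter space and bounds for spectral projections, and the lattice comes from a
characterization of the discrete series, transitivity of constant terms, the tempered embedding
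theorem of \cite{dkks} and the main theorem of Kr\"otz, Kuit, Opdam and Schlichtkrull
\cite{kkos}. We use none of these. Apart from textbook material we quote the structure theory
needed to state Theorem \ref{main} and, for (iv) only, three general facts on flag manifolds and
principal series listed in Section \ref{sec-ps}.

Several ideas are borrowed. Approximate differential equations and the characterization by (i)
and (ii) go back to Harish-Chandra. The comparison of orbits by exponential convergence and the
mean value theorem is from \cite{dks}. Lemma \ref{lem-D} combines the polynomial behind the
Casselman--Osborne lemma \cite{co} with a symbol argument of the kind used by Knop \cite{knop}
and, for $I=\emptyset$, in \cite[Section 4.2]{dks}. Lemma \ref{lem-ode}(b) is the easiest case
of Tur\'an's power sum method \cite{turan}. Section \ref{sec-unif} follows the method of
\cite{kkos}: one tests an invariant distribution near an orbit that is open in its support,
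degenerates the stabilizer, and changes chamber by intertwining operators. Our changes are to
apply it to tempered functions directly, to replace exact asymptotics by a volume count, and to
replace the study of root system geometry by restriction to the common kernel of the integral
roots.

\section{Notation}\label{sec-not}

Let $G$ be the group of real points of a connected reductive $\RR$-group and $H$ that of an
$\RR$-subgroup. A subscript $\CC$ denotes complex points or complexification. We view $Z=G/H$
inside $G_\CC/H_\CC$, with base point $z_0$. We assume that $Z$ has an invariant measure and
that $P\cdot z_0$ is open for a minimal parabolic subgroup $P=MAN_P$. Here $A=\exp\fa$ and
$M=Z_K(\fa)$ for a maximal compact subgroup $K$ with Cartan involution $\theta$. Let $\Sigma$ be
the set of roots of $\fa$ in $\fg$, and let $\kappa$ be an invariant form on $\fg$ such that
$-\kappa(\cdot,\theta\cdot)$ is an inner product.

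The left and right regular actions of $x\in G$ or $x\in\cU(\fg)$ are $L_x$ and $R_x$. We let
$\cZ(\fg)$ act on the right; using the left action would only replace $\cJ$ by its image under
the principal anti-automorphism. Let $\ft\subset\fm$ be maximal abelian, $\fj=\fa+\ft$, and let
$W$ be the Weyl group of $(\fg_\CC,\fj_\CC)$. The Harish-Chandra isomorphism attaches to
$\Lambda\in\fj_\CC^*$ a character $\chi_\Lambda$ of $\cZ(\fg)$.

\subsection{Local structure and spherical roots}

The local structure theorem \cite{kks0,kk} gives a parabolic subgroup $Q=LU\supset P$, where we
may take $MA\subset L$, such that
\[
L_{H,\CC}:=Q_\CC\cap H_\CC\subset L_\CC
\]
and $\fl_H:=\fl\cap\fh$ contains the non-compact simple ideals of $\fl$. We may therefore realize
$\fa_Z=\fa/(\fa\cap\fh)$ as a subspace of $\fa$ that is \emph{central in $\fl$} and rational, that
is, spanned by cocharacters. Theorem \ref{main} does not depend on this choice.

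Put $\rho_Q(Y)=\frac12\tr(\ad Y|_\fu)$ for $Y\in\fq$. This character of $\fq$ vanishes on
$\fl_H$. Indeed $\fg/\fh\simeq\fu\oplus\fl/\fl_H$, and $\fl_H$ acts with trace zero on $\fg/\fh$
by unimodularity, and on $\fl/\fl_H$ because it acts there through a compact Lie algebra.

Choose a complement $\fl'\subset\fm+\fa$ of $\fl_H$ in $\fl$. Put $\fv=\fu\oplus\fl'\subset\fp$
and $\bar\fu=\theta\fu$. For $\tau\in\Hom(\bar\fu,\fv)$ the subspace
\[
\fh(\tau)=\fl_H\oplus\{Y+\tau Y\mid Y\in\bar\fu\}
\]
is a complement of $\fv$ in $\fg$. The group $A_Z=\exp\fa_Z$ acts on $\Hom(\bar\fu,\fv)$, and
$\Ad(a)\fh(\tau)=\fh(a\cdot\tau)$. We have $\fh=\fh(T)$ for a unique $T$. The $\fa_Z$-weights
occurring in $T$ generate a simplicial rational cone \cite{kk}, \cite[Section 3.2]{kks}. Its
generators form the set $S$ of \emph{spherical roots}. Put
$\fa_Z^-=\{X\in\fa_Z\mid\alpha(X)\le0\text{ for }\alpha\in S\}$ and $A_Z^-=\exp\fa_Z^-$.

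\subsection{Polar decomposition and tempered functions}\label{sec-temp}

The open $P$-orbits in $Z$ have a finite set of representatives
$\cW\subset G\cap\exp(i\fa_Z)H_\CC$ with $1\in\cW$, and $Z=\Omega A_Z^-\cW\cdot z_0$ for all
large compact sets $\Omega\subset G$; see \cite{kkss} and \cite[Theorem 13.2]{kk}. The space
$C^\infty_{temp,N}(Z)$ is defined by the seminorms
\[
\sup_{g\in\Omega,\ a\in A_Z^-,\ w\in\cW}a^{-\rho_Q}(1+\|\log a\|)^{-N}|L_uf(gaw)|,
\qquad u\in\cU(\fg).
\]
By \cite[Propositions 3.4 and 4.3]{kkss2} it is independent of the large set $\Omega$, and it is
a smooth Fr\'echet representation of moderate growth. So is the closed subspace
$\cA_{temp,N}(Z:\cJ)$ killed by $\cJ$. The first of these two propositions provides a function
$\mathbf w$ on $Z$ with $\|\log a\|\le\mathbf w(gaw\cdot z_0)$ for $g,a,w$ as above, and with
$\mathbf w(g\cdot z)-\mathbf w(z)$ bounded on $\Omega\times Z$. Hence, for fixed $z\in Z$ and
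$X\in\fg$, and for $t\ge0$,
\begin{equation}\label{eq-log}
\exp(-tX)\cdot z\in\Omega a\cW\cdot z_0,\ \ a\in A_Z^-\quad\Longrightarrow\quad
\|\log a\|\le C(1+t).
\end{equation}

\section{Boundary degenerations and the matching of open orbits}\label{sec-geom}

This section compares $Z$ with $Z_I$ along a ray. For $I\subset S$ let
$\fa_I=\bigcap_{\alpha\in I}\ker\alpha\subset\fa_Z$ and
$\fa_I^{--}=\{X\in\fa_I\mid\alpha(X)<0\text{ for }\alpha\in S\setminus I\}$.

If $w\in\cW$ lies in $cH_\CC$ with $c\in\exp(i\fa_Z)$, then $\Ad(w)\fh=\fh(T^w)$ with
$T^w=c\cdot T$, so $T^w$ has the same weights as $T$. Let $T_I^w$ be the sum of the components of
$T^w$ whose weights vanish on $\fa_I$. All weights are non-positive on $\fa_Z^-$, and the omitted
ones are negative on $\fa_I^{--}$. Thus for each $X\in\fa_I^{--}$ there are $C,\delta>0$ with
\begin{equation}\label{eq-T}
\|a\cdot T^w\|\le C,\qquad\|(a\exp tX)\cdot T^w-a\cdot T^w_I\|\le Ce^{-\delta t}
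\qquad(a\in A_Z^-,\ t\ge0).
\end{equation}
In particular $\fh(a\cdot T_I^w)$ is a limit of subalgebras, hence a subalgebra. It is
normalized by $\fa_I$.

Let $\fh_I=\fh(T^1_I)$, let $H_I\subset G$ and $H_{I,\CC}\subset G_\CC$ be the corresponding
connected subgroups, and let $Z_I=G/H_I$. This space is real spherical, with the same $Q$ and
$\fa_Z$ and with spherical roots $I$ \cite[Proposition 3.2]{kks}. Its tempered functions are
defined as in Section \ref{sec-temp}, using the cone
$A_{Z_I}^-=\{a\in A_Z\mid a^\alpha\le1\text{ for }\alpha\in I\}$ and a finite set
$\cW_I\subset G\cap\exp(i\fa_Z)H_{I,\CC}$ of representatives of the open $P$-orbits.

\begin{prop}\label{prop-match}
Let $y=ch\in G$ with $c\in\exp(i\fa_Z)$ and $h\in H_{I,\CC}$. There are $m\in M$ and $w\in\cW$,
both equal to $1$ if $c=1$, such that for every $X\in\fa_I^{--}$ and all large $t$
\[
m^{-1}y\exp(tX)\cdot z_0=\exp(V_t)\exp(tX)w\cdot z_0,\qquad V_t\in\fp,\quad V_t=O(e^{-\delta t}).
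\]
\end{prop}

\begin{proof}
Put $a_t=\exp tX$ and $\fh_t=\Ad(a_t)\fh_\CC$. Write $h$ as a product of exponentials of
elements of $\fh_{I,\CC}$, and use \eqref{eq-T} to approximate these by elements of $\fh_t$. We
get $h_t\in G_\CC$ fixing $a_t\cdot z_0$ with $hh_t^{-1}=1+O(e^{-\delta t})$. Apply the inverse
function theorem to $(V,Y)\mapsto\exp V\exp Y$ on $\fv_\CC\times\fh(\tau)_\CC$, with $\tau$ near
$T_I^1$ as a parameter. It gives $hh_t^{-1}\in\exp(V)\exp(\fh_t)$ with $V\in\fv_\CC$ of size
$O(e^{-\delta t})$. As $\Ad(c)$ preserves $\fv_\CC$, we obtain
\begin{equation}\label{eq-cplx}
ya_t\cdot z_0=\exp(V'_t)a_tc\cdot z_0,\qquad V'_t\in\fv_\CC,\quad V'_t=O(e^{-\delta t}).
\end{equation}

We claim that $V'_t$ is real for large $t$. The left side of \eqref{eq-cplx} is fixed by complex
conjugation, and $\bar c=c^{-1}$. Since $a_t$ and $c$ centralize the stabilizer $L_{H,\CC}$ of
$z_0$ in $Q_\CC$, this gives $c^2\exp(-\overline{V'_t})\exp(V'_t)\in L_{H,\CC}$. Letting
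$t\to\infty$ shows $c^2\in L_{H,\CC}$, so $\exp(V'_t)\cdot z_0=\exp(\overline{V'_t})\cdot z_0$.
The claim follows because $V\mapsto\exp(V)\cdot z_0$ is injective near $0$ in $\fv_\CC$.

By \eqref{eq-cplx}, the point $c\cdot z_0$ now lies in $Z$. Its $P$-orbit is open, since
$\fp_\CC+\Ad(c)\fh_\CC=\fg_\CC$. So this orbit contains $w\cdot z_0=c'\cdot z_0$ for some
$w\in\cW$ and $c'\in\exp(i\fa_Z)$. As $P=UMA_Z(P\cap L\cap H)$, we can write
$c\cdot z_0=umbc'\cdot z_0$ with $u\in U$, $m\in M$ and $b\in A_Z$. Then
$c^{-1}umbc'\in L_{H,\CC}$, which forces $u=1$. An algebraic group contains the hyperbolic parts
of its elements, so $b\in A_Z\cap H=\{1\}$. Thus $c\cdot z_0=mw\cdot z_0$, and we take
$V_t=\Ad(m^{-1})V'_t$.
\end{proof}

For $y=w_I\in\cW_I$ the element $w$ is determined by $Pw_I\exp(tX)H=PwH$ for large $t$. This
defines $\mathbf m(w_I)=w$. As in \cite[Remark 2.2(a)]{dks}, we normalize the representatives by
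replacing $w_I$ with $m^{-1}w_I$. This changes neither the orbit of $w_I$ nor the space
$C^\infty_{temp,N}(Z_I)$. From now on, therefore,
\begin{equation}\label{eq-match}
y\exp(tX)\cdot z_0=\exp(V_t)\exp(tX)w\cdot z_0,\qquad V_t=O(e^{-\delta t}),
\end{equation}
both for $y\in H_I$, $w=1$ and for $y\in\cW_I$, $w=\mathbf m(y)$.

\section{A scalar differential equation for eigenfunctions}\label{sec-ode}

We find an equation that holds exactly on $Z_I$, show that it holds approximately on $Z$, and
then solve it.

\subsection{The equation on $Z_I$}

For $X\in\fa_Z$ and $\Lambda\in\fj_\CC^*$ put $p_{\Lambda,X}(x)=\prod_{s\in W}(x-s\Lambda(X))$.
The coefficients are $W$-invariant polynomials in $\Lambda$. So there are $z_j\in\cZ(\fg)$,
depending only on $X$, with $p_{\Lambda,X}(x)=\sum_j\chi_\Lambda(z_j)x^j$. Define
\[
\widetilde X=X-\rho_Q(X),\qquad D_X=\sum_jz_j\widetilde X^j\in\cU(\fg).
\]

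\begin{lem}\label{lem-D}
If $\fs=\fh(\tau)$ is a subalgebra normalized by $X$, then $D_X\in\cU(\fg)\fs$.
\end{lem}

\begin{proof}
By the Harish-Chandra homomorphism for $\fq$, each $z\in\cZ(\fg)$ is congruent modulo
$\fu\,\cU(\fg)$ to the element of $\cZ(\fl)$ whose value at the infinitesimal character
$\Lambda+\rho_Q$ is $\chi_\Lambda(z)$. The value of $\widetilde X\in\cZ(\fl)$ there is
$\Lambda(X)$. Since $p_{\Lambda,X}(\Lambda(X))=0$ for all $\Lambda$, we get
$D_X\in\fu\,\cU(\fg)$.

Suppose that $D_X$ has non-zero image in $\cM=\cU(\fg)/\cU(\fg)\fs$. The principal symbol of
this image is a non-zero polynomial $\sigma$ on $\fs^\perp\subset\fg^*$. It is $\fs$-invariant,
because $[X,\fs]\subset\fs$ implies $[\fs,D_X]\subset\cU(\fg)\fs$. The ordered monomials in a
basis of $\fu$ followed by a basis of $\fl'$ form a basis of $\cM$, and those involving $\fu$
span $\fu\cM$. Hence $\sigma$ vanishes on $\fc=(\fs+\fu)^\perp$.

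Since $\fg=\fs+\fq$ and $\rho_Q$ vanishes on $\fs\cap\fq=\fl_H$, there is $\xi\in\fc$ with
$\xi|_\fq=\rho_Q$. Under $\kappa$ it corresponds to an element of $\rho_Q^\sharp+\fu$, where
$\rho_Q^\sharp\in\fa$ is dual to $\rho_Q$. Such an element acts invertibly on $\fu$, because the
roots of $\fu$ are positive on $\rho_Q^\sharp$. So $\xi([\fg,Y])\ne0$ for $0\ne Y\in\fu$. As
$\xi([\fq,Y])=0$, it follows that $\xi([\fs,Y])\ne0$. In other words, $\ad^*(\fs)\xi$ maps onto
$\fu^*=\fs^\perp/\fc$. The map $\fs\times\fc\to\fs^\perp$, $(Y,\zeta)\mapsto\Ad^*(\exp Y)\zeta$,
is therefore a submersion at $(0,\xi)$. But $\sigma$ vanishes on its image, a contradiction.
\end{proof}

Now let $\cJ$ have codimension $r\ge1$. A composition series of $\cZ(\fg)/\cJ$ gives
$\Lambda_1,\dots,\Lambda_r$ with $\prod_i\ker\chi_{\Lambda_i}\subset\cJ$. Put
\[
p_X=\prod_{i=1}^rp_{\Lambda_i,X},\qquad n=\deg p_X=r|W|,\qquad
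u_X=p_X(\widetilde X)-\prod_{i=1}^r\bigl(p_{\Lambda_i,X}(\widetilde X)-D_X\bigr).
\]
The element $u_X$ commutes with $A$ and lies in $\cU(\fg)D_X$. The $i$-th factor of the last
product lies in $\cU(\fg)\ker\chi_{\Lambda_i}$, so $u_X\equiv p_X(\widetilde X)$ modulo
$\cU(\fg)\cJ$. With $\partial=d/dt$, every $\phi\in C^\infty(G)$ killed by $\cJ$ thus satisfies
\begin{equation}\label{eq-radial}
p_X(\partial)\bigl[e^{-t\rho_Q(X)}\phi(g\exp tX)\bigr]=e^{-t\rho_Q(X)}(R_{u_X}\phi)(g\exp tX).
\end{equation}
Note that \emph{for $r=1$ the element $u_X=D_X$ does not depend on $\cJ$}.

\subsection{The equation on $Z$}

Fix $X\in\fa_I^{--}$, and $\delta$ as in \eqref{eq-T}. For $f\in\cA_{temp,N}(Z:\cJ)$, $g\in G$
and $w\in\cW$ put
\[
F_{g,w}(t)=e^{-t\rho_Q(X)}f(g\exp(tX)w).
\]

\begin{prop}\label{prop-radial}
For each compact $\Omega\subset G$ there is a continuous seminorm $q$ on $C^\infty_{temp,N}(Z)$,
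depending on $\cJ$ only through $u_X$, such that for $g\in\Omega$, $a\in A_Z^-$ and $t\ge0$
\[
|F_{ga,w}(t)|+e^{\delta t}|p_X(\partial)F_{ga,w}(t)|\le a^{\rho_Q}(1+\|\log a\|+t)^Nq(f).
\]
\end{prop}

\begin{proof}
The bound for the first term is the definition of temperedness. For the second, take a fixed
basis of $\fv$ followed by a basis of $\fh(\tau)$ that depends smoothly on $\tau$. Expand $u_X$
in the ordered monomials, and let $\pi(\tau)$ be the sum of the terms that involve only $\fv$.
Then $\pi$ is a smooth function of $\tau$ with values in a finite dimensional space, and
$u_X-\pi(\tau)\in\cU(\fg)\fh(\tau)$. Lemma \ref{lem-D} gives $\pi(a\cdot T_I^w)=0$. With
$b=a\exp tX$ and $v=\pi(b\cdot T^w)$, we conclude from \eqref{eq-T} that
$\|v\|\le Ce^{-\delta t}$.

The function $\psi(y)=f(gybw)$ is killed on the right by $\fh(b\cdot T^w)$. Since $u_X$ commutes
with $b$, \eqref{eq-radial} applied to $R_wf$ gives
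\[
e^{t\rho_Q(X)}p_X(\partial)F_{ga,w}(t)=(R_{u_X}\psi)(1)=(R_v\psi)(1).
\]
The right side is a left derivative of $L_{g^{-1}}f$, of bounded order, evaluated at $bw$. It is
at most $\|v\|\,b^{\rho_Q}(1+\|\log b\|)^N$ times a continuous seminorm of $f$.
\end{proof}

\subsection{Solving the equation}

We use two elementary facts. An exponential polynomial of polynomial growth on $[0,\infty)$ has
no exponent with positive real part. A unitary exponential polynomial that tends to $0$ at
$+\infty$ is zero.

\begin{lem}\label{lem-ode}
Let $\varepsilon>0$, and let $p$ be a monic polynomial of degree $n$ with no root in the strip
$-2\varepsilon<\re x<0$. Let $F\in C^\infty([0,\infty))$ have polynomial growth, with $|F|\le B$
on $[0,n]$ and $|p(\partial)F(t)|\le Be^{-\varepsilon t}$ for $t\ge0$. Then there is a unitary
exponential polynomial $E$ such that for all $t\ge0$:
\begin{enumerate}
\item[(a)] $|F(t)-E(t)|\le CBe^{-\varepsilon t}$, where $C$ depends only on $n$ and $\varepsilon$;
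\item[(b)] $|E(0)|\le2^n\max_{1\le j\le n}|E(jt)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\|\phi\|=\sup_{t\ge0}e^{\varepsilon t}|\phi(t)|$. For each root $\lambda$ of $p$, the
operator $\partial-\lambda$ has a right inverse of norm at most $1/\varepsilon$, namely
\[
\int_0^te^{\lambda(t-s)}\phi(s)\,ds\quad\text{if }\re\lambda<0,\qquad
-\int_t^\infty e^{\lambda(t-s)}\phi(s)\,ds\quad\text{if }\re\lambda\ge0.
\]
So there is $F_0$ with $\|F_0\|\le\varepsilon^{-n}B$ and $p(\partial)(F-F_0)=0$. By polynomial
growth, $F-F_0=E+E_-$, where $E$ belongs to the imaginary roots $\lambda_1,\dots,\lambda_k$ and
$E_-$ to the roots $\lambda_{k+1},\dots,\lambda_l$ with negative real part, all listed with
multiplicity.

For (a) we must bound $\|E_-\|$, which is finite. Put $\phi_0=E_-$ and
\[
\phi_j(t)=\phi_{j-1}(t+1)-e^{\lambda_j}\phi_{j-1}(t),
\]
so that $\phi_l=0$. Solve this relation for $\phi_{j-1}(t)$ if $j\le k$ and for
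$\phi_{j-1}(t+1)$ if $j>k$. This gives
\[
(1-e^{-\varepsilon})\|\phi_{j-1}\|\le
\begin{cases}
\|\phi_j\|,&j\le k,\\
e^\varepsilon\bigl(\|\phi_j\|+\sup_{[0,1]}|\phi_{j-1}|\bigr),&j>k.
\end{cases}
\]
The first $k$ differences kill $E$. So for $j>k$ we may compute $\phi_{j-1}$ from $F-F_0$
instead of $E_-$, and $\sup_{[0,1]}|\phi_{j-1}|\le2^n(1+\varepsilon^{-n})B$. Descending
induction on $j$ proves (a).

For (b), write $\prod_{j\le k}(x-e^{\lambda_jt})=\sum_jc_jx^j$. Then $\sum_jc_jE(jt)=0$, while
$|c_0|=1$ and $\sum_j|c_j|\le2^n$.
\end{proof}

\section{Construction and properties of the constant term}\label{sec-ct}

In this section we prove all of Theorem \ref{main} except (iv). We keep $X\in\fa_I^{--}$ fixed
and choose $0<\varepsilon\le\delta/2$ so that $p_X$ has no root with $-2\varepsilon<\re x<0$. The
letter $q$ denotes a continuous seminorm on $C^\infty_{temp,N}(Z)$ that may change from line to
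line. \emph{It depends on $\cJ$ only through $u_X$, $n$ and $\varepsilon$.} In all estimates $g$
ranges over an arbitrary fixed compact set.

\subsection{Definition}

By Proposition \ref{prop-radial} and Lemma \ref{lem-ode} there is, for $g\in G$ and $w\in\cW$, a
unique unitary exponential polynomial $E_{g,w}$ with $F_{g,w}-E_{g,w}\to0$ at $+\infty$. Define
\[
f_{I,w}(g)=E_{g,w}(0),\qquad f_I=f_{I,1}.
\]
Since $F_{g\exp sX,w}(t)=e^{s\rho_Q(X)}F_{g,w}(s+t)$, uniqueness gives
\begin{equation}\label{eq-E}
E_{g,w}(s)=e^{-s\rho_Q(X)}f_{I,w}(g\exp sX)\qquad(s\in\RR).
\end{equation}
Lemma \ref{lem-ode}(a), with $B=a^{\rho_Q}(1+\|\log a\|)^Nq(f)$, now reads
\begin{equation}\label{eq-main}
(a\exp tX)^{-\rho_Q}\bigl|f(ga\exp(tX)w)-f_{I,w}(ga\exp tX)\bigr|
\le e^{-\varepsilon t}(1+\|\log a\|)^Nq(f)
\end{equation}
for $a\in A_Z^-$ and $t\ge0$. At $t=0$ it yields, for $a\in A_Z^-$,
\begin{equation}\label{eq-temp}
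|f_{I,w}(ga)|\le a^{\rho_Q}(1+\|\log a\|)^Nq(f).
\end{equation}
In particular $f\mapsto f_I(1)$ is a continuous linear form on $\cA_{temp,N}(Z:\cJ)$, and
$f_I(g)=(L_{g^{-1}}f)_I(1)$. So $f_I$ is smooth, the map $f\mapsto f_I$ commutes with the left
actions of $G$ and $\cU(\fg)$, and $\cJ$ kills $f_I$.

\subsection{Invariance and temperedness}

Let $y$ and $w$ be as in \eqref{eq-match}. The mean value theorem and the temperedness of the
first derivatives of $f$ give $F_{gy,1}(t)-F_{g,w}(t)=O(t^Ne^{-\delta t})$. Hence
$E_{gy,1}=E_{g,w}$, that is,
\begin{equation}\label{eq-cons}
f_I(gh)=f_I(g)\quad(h\in H_I),\qquad f_I(gw_I)=f_{I,\mathbf m(w_I)}(g)\quad(w_I\in\cW_I).
\end{equation}
Thus $f_I$ is a function on $Z_I$.

Next, \eqref{eq-temp} extends to all $a\in A_{Z_I}^-$. Indeed, there is a constant $C$ such that
$a\exp(sX)\in A_Z^-$ whenever $s\ge t:=C\|\log a\|$. By Lemma \ref{lem-ode}(b), followed by
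\eqref{eq-E} and by \eqref{eq-temp} at the points $a\exp(jtX)$,
\[
|f_{I,w}(ga)|\le2^n\max_{1\le j\le n}|E_{ga,w}(jt)|\le a^{\rho_Q}(1+\|\log a\|)^Nq(f).
\]
Apply this to each $L_uf$ and use \eqref{eq-cons}. We see that $f\mapsto f_I$ maps continuously
into $\cA_{temp,N}(Z_I:\cJ)$.

\subsection{Approximation in all directions}

Given a compact $\cC_I\subset\fa_I^{--}$, choose $c>0$ with $Y-cX\in\fa_Z^-$ for all $Y\in\cC_I$.
In \eqref{eq-main} replace $a$ by $a\exp t(Y-cX)$ and $t$ by $ct$. The right side becomes at most
$e^{-c\varepsilon t}(1+t)^N(1+\|\log a\|)^Nq(f)$. With \eqref{eq-cons} this proves (iii), with
exponent $c\varepsilon/2$. The same estimate for $w=1$ and $a=1$ proves (i).

For (ii), let $Y\in\fa_I$. By Lemma \ref{lem-D} we have $u_Y\in\cU(\fg)\fh_I$, so $R_{u_Y}f_I=0$.
By \eqref{eq-radial} the function $e^{-t\rho_Q(Y)}f_I(g\exp tY)$ is an exponential polynomial.
It has polynomial growth in both directions, because $\exp(\RR Y)\subset A_{Z_I}^-$. So it is
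unitary. Finally, (i) and (ii) determine $f_I(g)$, since a unitary exponential polynomial that
tends to $0$ is zero.

\section{Uniformity in the infinitesimal character}\label{sec-unif}

For ideals of codimension one we have $u_X=D_X$ and $n=|W|$, so only $\varepsilon$ can depend on
$\cJ$. Let $\cL\subset(\fa+i\ft)^*$ be the character lattice of the torus $\exp\fj_\CC$, and take
real parts in $\fj_\CC^*$ with respect to $(\fa+i\ft)^*$.

\begin{prop}\label{prop-lattice}
There is an integer $k\ge1$, depending only on $G$, such that $k\re\Lambda\in\cL$ whenever
$\cA_{temp,N}(Z:\ker\chi_\Lambda)\ne0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The cone $\fa_I^{--}$ is rational, so we can take for $X$ a cocharacter multiplied by $k$. If
$\cA_{temp,N}(Z:\ker\chi_\Lambda)\ne0$, the roots $s\Lambda(X)$ of $p_X$ then have integral real
parts. So $\varepsilon=\frac12\min(1,\delta)$ is admissible in Section \ref{sec-ct} for all these
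$\Lambda$, and every estimate there is independent of $\Lambda$.
\end{proof}

The rest of the paper proves Proposition \ref{prop-lattice}.

\subsection{Principal series}\label{sec-ps}

Let $P'=MAN'$ be any minimal parabolic subgroup containing $A$, with half sum of roots $\rho'$.
For $\sigma\in\widehat M$ and $\lambda\in\fa_\CC^*$, let $\Ind_{P'}(\sigma,\lambda)$ be the space
of smooth $v:G\to V_\sigma$ with $v(gman)=a^{-\lambda-\rho'}\sigma(m)^{-1}v(g)$. These are the
sections of a vector bundle $\cV$ over $G/P'$, and $G$ acts by left translation. We quote three
facts. None of them involves temperedness.

\begin{enumerate}
\item[(F1)] $H$ has finitely many orbits on $G/P'$ \cite[Theorem 1.1]{ks}.
\item[(F2)] Every irreducible Harish-Chandra module is a quotient of the module of $K$-finite
vectors in some $\Ind_P(\sigma,\lambda)$ (Casselman; dual to \cite[Theorem 8.21]{cm}). A
$(\fg,K)$-map from this module to a smooth Fr\'echet representation of moderate growth extends
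to a continuous $G$-map on $\Ind_P(\sigma,\lambda)$ (Casselman--Wallach; see \cite{bk}).
\item[(F3)] There is an even integer $k_0>0$, depending only on $G$, with the following property.
If the chambers of $P'$ and $P''$ are adjacent along $\ker\alpha$ and
$k_0\lambda(\alpha^\vee)\notin\ZZ$, then
$\Ind_{P'}(\sigma,\lambda)\simeq\Ind_{P''}(\sigma,\lambda)$. This is the invertibility of the
rank one intertwining operators of Knapp and Stein \cite{knapp-stein}; see
\cite[Section 1.1]{kkos} for this formulation.
\end{enumerate}

\subsection{An inequality for tempered parameters}

\begin{lem}\label{lem-ineq}
Let $\Phi:\Ind_{P'}(\sigma,\lambda)\to C^\infty_{temp,N}(Z)$ be a non-zero continuous $G$-map.
With positivity defined by $P'$, every dominant $X\in\fa$ satisfies
\[
\re\lambda(X)\le\frac12\sum_{\alpha>0,\ 2\lambda(\alpha^\vee)\in\ZZ}(\dim\fg^\alpha)\,\alpha(X).
\]
\end{lem}

\begin{proof}
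By continuity we may assume that the elements of $\Sigma\cup\{0\}$ take distinct values on $X$.
Put $a_t=\exp tX$ and $o=eP'$. Below, $c$ and $C$ are positive constants independent of $t$.

\emph{Step 1: the choice of a point.} For $z\in Z$, the form $\eta_z(v)=\Phi(v)(z)$ is a non-zero
distribution on $G/P'$, invariant under the stabilizer $H_z$. By (F1) some $H_z$-orbit $\cO$ is
open in its support. Since $\supp\eta_{g\cdot z}=g\supp\eta_z$, we can choose $z$ with $o\in\cO$.
Let $\fs$ be the Lie algebra of $H_z$.

Consider sections whose support misses $\supp\eta_z\setminus\cO$. As $\eta_z$ has finite order,
there is a largest $r\ge0$ such that $\eta_z$ is non-zero on those sections which vanish to
order $r$ along $\cO$. On them $\eta_z(v)$ depends only on the $r$-th normal derivative
$\partial^rv$ along $\cO$. An invariant distribution on a homogeneous vector bundle is smooth.
So, as in \cite{bruhat}, these $v$ satisfy
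\begin{equation}\label{eq-symbol}
\eta_z(v)=\int_\cO\langle\xi,\partial^rv\rangle,
\end{equation}
where $\xi$ is a nowhere vanishing $H_z$-invariant section of
$S^r\cN\otimes\cV^*\otimes|\det T^*\cO|$ and $\cN$ is the normal bundle of $\cO$.

For $\alpha\in\Sigma\cup\{0\}$, let $\fs^\alpha$ be the space of those $Y\in\fg^\alpha$ for which
$\fs$ meets $Y+\sum_{\beta(X)>\alpha(X)}\fg^\beta$, and let $d_\alpha=\dim\fs^\alpha$. Lift bases
of the spaces $\fs^\alpha$ to a basis $(Y_j)$ of $\fs$, where $Y_j$ has its lowest component in
$\fg^{\alpha_j}$. Then
\begin{equation}\label{eq-basis}
\|\Ad(a_t^{-1})Y_j\|\le Ca_t^{-\alpha_j},\qquad
\bigl\|\Ad(a_t^{-1})\textstyle\bigwedge_jY_j\bigr\|\ge c\,a_t^{-\sum_j\alpha_j}\qquad(t\ge0).
\end{equation}

\emph{Step 2: an upper bound.} Let $\omega$ span the top exterior power of $\fh$. By
unimodularity $H$ fixes $\omega$ up to sign. Write $a_t^{-1}\cdot z=gaw\cdot z_0$ with
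$g\in\Omega$, $a\in A_Z^-$ and $w\in\cW$. The graph description of $\fh(a\cdot T^w)$ and the
boundedness of $a\cdot T^w$ give $\|\Ad(gaw)\omega\|\le Ca^{-2\rho_Q}$, because $a^{-2\rho_Q}$ is
the determinant of $a$ on $\fl_H\oplus\bar\fu$. Up to sign, $\Ad(gaw)\omega$ is a fixed multiple
of $\Ad(a_t^{-1})\bigwedge_jY_j$. So $a^{2\rho_Q}\le Ca_t^{\sum_j\alpha_j}$. By \eqref{eq-log}
there is then a continuous seminorm $q$ with
\begin{equation}\label{eq-upper}
|f(a_t^{-1}\cdot z)|\le(1+t)^Na_t^{\frac12\sum_j\alpha_j}q(f)
\qquad(f\in C^\infty_{temp,N}(Z),\ t\ge0).
\end{equation}

\emph{Step 3: a lower bound.} Choose a section $\psi$ as in \eqref{eq-symbol} such that the
density $\langle\xi,\partial^r\psi\rangle$ is positive at $o$. Let $\phi\ge0$ be a smooth
function with compact support in the open cell $\theta(N')\cdot o$ and equal to $1$ near $o$.
Put $\phi_t=L_{a_t}\phi$. The support of $\phi_t$ shrinks to $o$ as $t\to\infty$.

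The $Y_j$ with $\alpha_j<0$ give a basis of $\fs/(\fs\cap\fp')$, so
$x\mapsto\exp(\sum_{\alpha_j<0}x_jY_j)\cdot o$ is a chart of $\cO$ at $o$. By \eqref{eq-basis},
$\phi_t=1$ on a box $|x_j|\le c\,a_t^{\alpha_j}$ in this chart. Hence for large $t$
\begin{equation}\label{eq-lower}
\re\eta_z(\phi_t\psi)=\int_\cO\phi_t\re\langle\xi,\partial^r\psi\rangle
\ge c\,a_t^{\sum_{\alpha_j<0}\alpha_j}.
\end{equation}
On the other hand $\phi_t\psi=a_t^{-\lambda-\rho'}L_{a_t}v_t$, where
$v_t(\bar n)=\phi(\bar n\cdot o)\psi(a_t\bar na_t^{-1})$ for $\bar n\in\theta(N')$. Therefore
\[
\eta_z(\phi_t\psi)=a_t^{-\lambda-\rho'}\Phi(v_t)(a_t^{-1}\cdot z).
\]
Conjugation by $a_t$ contracts $\theta(N')$, so the family $(v_t)_{t\ge0}$ is bounded in
$\Ind_{P'}(\sigma,\lambda)$. Comparing the exponents in \eqref{eq-upper} and \eqref{eq-lower}, we
get
\begin{equation}\label{eq-ineq}
\re\lambda(X)\le\frac12\sum_j|\alpha_j(X)|-\rho'(X)
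=\frac12\sum_{\alpha>0}(d_\alpha+d_{-\alpha}-\dim\fg^\alpha)\,\alpha(X).
\end{equation}

\emph{Step 4: integrality.} It remains to show that $2\lambda(\alpha^\vee)\in\ZZ$ if $\alpha$ has
a positive coefficient in \eqref{eq-ineq}. In that case there is
$0\ne Y\in\fs^\alpha\cap\theta\fs^{-\alpha}$, and $[Y,\theta Y]$ is a non-zero multiple of
$\alpha^\vee$. Taking the bracket of lifts of $Y$ and $\theta Y$, we find
$Y'\in\fs\cap(\alpha^\vee+\fn')$. This element fixes $o$ and kills the non-zero vector $\xi(o)$.
Its eigenvalues on $\fg$ are those of $\alpha^\vee$, which are integers. So its eigenvalues on
$S^r\cN_o\otimes|\det T_o^*\cO|$ are integers too. On $\cV_o$ it acts by the scalar
$(\lambda+\rho')(\alpha^\vee)$, which must therefore be an integer. Since
$2\rho'(\alpha^\vee)\in\ZZ$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop-lattice}}

If $\cA_{temp,N}(Z:\ker\chi_\Lambda)\ne0$, it contains a non-zero $K$-finite vector. This vector
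generates a Harish-Chandra module, which has an irreducible submodule. So (F2) gives a non-zero
continuous $G$-map $\Ind_P(\sigma,\lambda)\to\cA_{temp,N}(Z:\ker\chi_\Lambda)$. Then $-\Lambda$ is
$W$-conjugate to $\Lambda_\sigma+\lambda$, where $\Lambda_\sigma\in i\ft^*$ is the infinitesimal
character of $\sigma$. Both $\Lambda_\sigma$ and the restricted roots, extended by zero, lie in
$\frac12\cL$. It is thus enough to write $\re\lambda$ as a rational combination of restricted
roots with bounded denominators.

Let $\Sigma_\lambda=\{\alpha\in\Sigma\mid k_0\lambda(\alpha^\vee)\in\ZZ\}$, and let $X\in\fa$ be
killed by $\Sigma_\lambda$. Let $P'$ have as positive roots those $\alpha$ with $\alpha(X)>0$,
together with the roots of $P$ that vanish on $X$. A root whose wall separates $P$ from $P'$ is
non-zero on $X$, so it is not in $\Sigma_\lambda$. Applying (F3) along a minimal gallery gives
$\Ind_{P'}(\sigma,\lambda)\simeq\Ind_P(\sigma,\lambda)$. Now $X$ is dominant for $P'$, and the sum
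in Lemma \ref{lem-ineq} vanishes. Hence $\re\lambda(X)\le0$. The same applies to $-X$, so
$\re\lambda(X)=0$.

It follows that $\re\lambda=\sum_ix_i\beta_i$ with $x_i\in\RR$ and linearly independent
$\beta_i\in\Sigma_\lambda$. The numbers $k_0\sum_ix_i\beta_i(\beta_j^\vee)$ are integers, and
$(\beta_i(\beta_j^\vee))$ is one of finitely many non-singular integer matrices. So the $x_i$ are
rational, with denominators bounded in terms of $G$. This proves Proposition \ref{prop-lattice}
and completes the proof of Theorem \ref{main}.\qed

\end{document}
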